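\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\uf}{\mathsf{uf}}
\newcommand{\fr}{\mathsf{f}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\UQ}{\mathcal{U}^A_{\mathcal{Z}^{\Q}}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\seq}{\boldsymbol{\mu}}
\newcommand{\nseq}{{\boldsymbol{\nu}}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
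\newtheorem{Assumption}[Theorem]{Assumption}

\title{Twist automorphisms without cluster expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60; 17B63}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Kimura, Qin and Wei on twist
automorphisms: existence, duality and the Poisson criterion, the
Donaldson--Thomas and principal coefficient cases, and the permutation of
bases. One lemma, which expresses mutation without denominators, covers upper
cluster algebras and cluster Poisson algebras, both classical and quantum. We
use neither sign-coherence, nor the cluster expansion theorem, nor the
correction technique. We also correct the number of parameters in the existence
theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\subsubsection*{Cluster algebras}

Starting from a seed, the mutations of Fomin and Zelevinsky \cite{FZ} produce
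two families of tori. The functions that are Laurent polynomials on every torus
of the first family form the upper cluster algebra $\cU^A$ \cite{BFZ05}. The
second family gives the cluster Poisson algebra $\cU^X$ \cite{FG}. A monomial
map $p^*\colon\cU^X\to\cU^A$ connects the two, and both have quantum versions
\cite{BZ05,FG}.

\subsubsection*{Twist automorphisms}

The twist of a unipotent cell \cite{BFZ96,BZ97} and its quantization \cite{KO}
are tools in the study of dual canonical bases \cite{Q20}. Kimura, Qin and Wei
\cite{KQW} extended the notion to all $\cU^A$ and $\cU^X$; see \cite{JO} for a
recent application. Their proofs treat the two algebras separately. They rely
on the correction technique \cite[Lemma~4.2.2]{Q17} and on the cluster
expansion theorem with sign-coherence \cite{DWZ,GHKK,Tran}, which in this
generality comes from scattering diagrams. We show that these inputs can be
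dropped.

\subsection{Main results}

\subsubsection*{Preliminaries}

Let $L$ be the lattice of Laurent degrees of a seed, on the $A$-side or on the
$X$-side. On either side, an unfrozen vertex $k$ determines a vector $y_k\in L$
and a linear form $\alpha_k\colon L\to\Z$. Up to a change of basis, the
classical mutation at $k$ is
\[
\chi^u\longmapsto\chi^u(1+\chi^{y_k})^{-\alpha_k(u)}.
\]
Let $t$ and $t'=\seq t$ be similar seeds, so that the unfrozen parts of their
matrices agree. The two kinds of variation maps in \cite{KQW} are exactly the
linear maps $g\colon L(t)\to L(t')$ that respect all $y_k$ and $\alpha_k$. The
twist attached to $g$ is $\tw=\seq^*g$.

\subsubsection*{Constructions and results}

The main step is to show that $g$ sends $\cU(t)$ into $\cU(t')$. Two Laurent
polynomials are related by the mutation at $k$ if and only if their homogeneous
components for $\alpha_k$ satisfy certain identities in the \emph{commutative}
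group ring of $L$. This holds in the quantum case too (Lemma~\ref{lem:key}).
The identities involve only $y_k$ and $\alpha_k$, so $g$ preserves them, whether
or not it is injective (Proposition~\ref{prop:functor}).

The two general theorems of \cite{KQW}, which concern the classical case, then
reduce to linear algebra.
\begin{itemize}
\item Under the full rank assumption, twist endomorphisms of $\cU^A$ exist once
roots of the frozen variables are adjoined, and they form an affine space. No
roots are needed if the extended exchange matrix has a maximal minor $\pm1$
(Theorem~\ref{thm:exist}; \cite[Theorem~3.19]{KQW}).
\item A linear map defines a twist $\tw^X$ if and only if its adjoint defines a
twist $\tw^A$. A twist automorphism $\tw^X$ is Poisson if and only if
$p^*(\tw^X)^{-1}=\tw^Ap^*$
(Theorem~\ref{thm:dual}; \cite[Theorem~4.19]{KQW}).
\end{itemize}
We also prove the remaining theorems of \cite{KQW} on twists, in the classical
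and quantum cases.
\begin{itemize}
\item Poisson and quantum twist automorphisms with $p^*\tw^X=\tw^Ap^*$ exist if
$t'=t[1]$, and also if $t$ has principal coefficients
(Theorems~\ref{thm:DT} and~\ref{thm:prin}; \cite[Theorems~5.2 and~5.4]{KQW}).
In the first case a lexicographic order replaces sign-coherence. In the second
case any choice of mutation signs works.
\item Twist automorphisms permute the bases satisfying
Assumption~\ref{ass:bases}
(Theorem~\ref{thm:bases}; \cite[Theorems~6.2 and~6.4]{KQW}).
\end{itemize}
Beyond the construction of the mutation maps, recalled in
Section~\ref{sec:prelim}, the only result on cluster algebras that we use is the
classical Laurent phenomenon. It enters once, to tell twists apart in
Theorem~\ref{thm:exist}.

\begin{Remark}[on the statements]\label{rem:statements}
Three points in \cite{KQW} need care. Section~\ref{sec:examples} has an example
for each.
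\begin{enumerate}
\item The space of twists has dimension $|I_\fr|^2$, where $I_\fr$ is the set of
frozen vertices. The value $|I_\uf|\cdot|I_\fr|$ in \cite[Proposition~3.11 and
Theorem~3.19]{KQW} is a miscount.
\item If $\tw^X$ is a twist automorphism, so is the adjoint twist $\tw^A$. The
converse is announced in \cite[Section~1.2]{KQW}, though not in Theorem~4.19
there. It requires determinant $\pm1$.
\item The Poisson criterion is a statement about the whole torus, as in its
proof in \cite{KQW}. It becomes false if either or both of its conditions are
tested only on elements of $\cU^X$.
\end{enumerate}
\end{Remark}

\begin{Remark}[a comparison with earlier work]
On the $A$-side, variation maps are the quasi-homomorphisms of Fraser \cite{Fr}.
Their description by a matrix equation, which we use in
Theorem~\ref{thm:exist}, is due to him and to Lam and Speyer \cite{LS}. See also
\cite[Lemma~5.3]{W}, \cite[Section~5]{Q20} and, for principal coefficients,
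\cite{CS}. Fraser, and Chang, Huang and Li \cite{CHL} in the quantum case, prove
compatibility with mutation directly from the exchange relations. Those
arguments are elementary, but they concern the $A$-variables only.
Quasi-cluster transformations acting on both sides are discussed in the
appendices of \cite{GSW,CLSW}.

Our tools have earlier sources. Gross, Hacking and Keel \cite[Section~1]{GHK}
describe a mutation by a vector and a linear form, and duality as their
exchange. Divisibility tests for Laurentness go back to \cite{BFZ05,BZ05}; for
quantum forms see also \cite{LLS,FL}. Ishibashi and Kano \cite{IK} read the
signs of a mutation sequence from a tropical point, and Lemma~\ref{lem:signs}
does this with a lexicographic valuation. The role of $-\Id$ in the
Donaldson--Thomas transformation is known from \cite{KS,GS}, and the map in
Theorem~\ref{thm:DT} is that of \cite{KQW}. What we contribute is the shorter
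route. In particular, Lemma~\ref{lem:key} and Proposition~\ref{prop:functor}
take the place of Lemmas 3.10, 3.13, 4.14, 4.15 and Propositions 3.12, 3.14,
4.11, 4.12 of \cite{KQW}, and of the results these depend on.
\end{Remark}

\subsection{Contents}

Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:twist}
constructs twists and proves the two general theorems.
Section~\ref{sec:special} treats the two special cases, and
Section~\ref{sec:bases} treats bases. Section~\ref{sec:examples} justifies
Remark~\ref{rem:statements} and is not used in the proofs.

\subsection{Convention}

The finite set $I=I_\uf\sqcup I_\fr$ consists of unfrozen and frozen vertices.
The letters $k,l$ always denote unfrozen vertices. Positive integers $d_i$,
$i\in I$, are fixed, and $D=\operatorname{diag}(1/d_i)$. In the classical case
$\kk=\Z$ and $v=1$. In the quantum case $\kk=\Z[v^{\pm1/d'}]$ with $d'$
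sufficiently divisible. We write $v_k=v^{1/d_k}$ and $[a]_+=\max(a,0)$.

For a torsion-free abelian group $L$, the group ring $\kk[L]$ has basis
$\chi^u$, $u\in L$, and its commutative product is written with a dot. A linear
map $g\colon L\to L'$ and the $\kk$-linear map $\chi^u\mapsto\chi^{gu}$ are
denoted by the same letter. The data of a seed $t'$ carry a prime.

\section{Preliminaries}\label{sec:prelim}

\subsection{Seeds and Poisson structures}

A seed $t$ has an integer matrix $B=(b_{ij})_{i,j\in I}$ with $DB$
skew-symmetric. Its $I\times I_\uf$ and $I_\uf\times I_\uf$ submatrices are
$\tB$ and $B_\uf$. It has two lattices $N=\bigoplus_i\Z e_i$ and
$M=\bigoplus_i\Z f_i$; the latter is $M^\circ$ in \cite{KQW}. Put
\[
\langle e_i,f_j\rangle=\delta_{ij}/d_i,\qquad
p^*e_j=\sum_ib_{ij}f_i,\qquad
\omega(n_1,n_2)=\langle n_2,p^*n_1\rangle .
\]
The form $\omega$ is skew-symmetric. A \emph{compatible Poisson structure} is a
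skew-symmetric $\Q$-valued form $\lambda$ on $M$ with
$\lambda(m,p^*e_k)=-m_k/d_k$. We assume that one is given in Poisson or quantum
statements about the $A$-side, and nowhere else.

We use one notation for both sides:
\[
\begin{array}{c|ccccc}
 & L & \chi^u & y_k & \alpha_k(u) & \Omega\\ \hline
A\text{-side} & M & A^u & p^*e_k & u_k & \lambda\\
X\text{-side} & N & X^u & e_k & (p^*u)_k & -\omega
\end{array}
\]
A superscript $A$ or $X$ specifies the side when necessary. On both sides,
\begin{equation}\label{eq:data}
\alpha_k(y_l)=b_{kl},\qquad \Omega(u,y_k)=-\alpha_k(u)/d_k .
\end{equation}
The pairing exchanges the vectors of one side with the forms of the other:
\begin{equation}\label{eq:swap}
\alpha_k^A(m)=d_k\langle y_k^X,m\rangle,\qquad
\alpha_k^X(n)=-d_k\langle n,y_k^A\rangle .
\end{equation}

Let $\LP(t)$ be $\kk[L]$ with the product
$\chi^u*\chi^w=v^{\Omega(u,w)}\chi^{u+w}$, and let $\cF(t)$ be its skew field of
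fractions. In the classical case $*$ is the commutative product, and the Poisson
bracket is $\{\chi^u,\chi^w\}=\Omega(u,w)\chi^{u+w}$. The cluster variables are
$A_i=A^{f_i}$ and $X_i=X^{e_i}$.

\subsection{Mutation maps}

We recall mutation in the factorized form of \cite{FG}; see \cite{BZ05} for the
quantum $A$-side. The data of $\mu_kt$ carry a bar. For a sign $\varepsilon$,
the isomorphisms $\psi_{k,\varepsilon}\colon\bar N\to N$ and
$\psi_{k,\varepsilon}\colon\bar M\to M$ are given, for $i\ne k$, by
\begin{equation}\label{eq:psi}
\bar e_k\mapsto-e_k,\quad
\bar e_i\mapsto e_i+[\varepsilon b_{ki}]_+e_k,\qquad
\bar f_k\mapsto-f_k+\sum_j[-\varepsilon b_{jk}]_+f_j,\quad
\bar f_i\mapsto f_i .
\end{equation}
They preserve the pairing because $b_{ki}/d_k=-b_{ik}/d_i$. The mutation rules
for $B$ and $\lambda$ say that, for either sign, these maps commute with $p^*$
and preserve $\lambda$.

For $a\in\Z$, put
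\[
P_a(Y)=\prod_{j=1}^{a}\bigl(1+v_k^{2j-a-1}Y\bigr)\quad(a>0),\qquad
P_a(Y)=1\quad(a\le0).
\]
The mutation map is the isomorphism
$\mu_k^*=\rho_k\psi_{k,+}\colon\cF(\mu_kt)\to\cF(t)$, where
\begin{equation}\label{eq:rho}
\rho_k(\chi^u)=\chi^u*P_{-a}(v_k^aY)*P_a(v_k^aY)^{-1},\qquad
a=\alpha_k(u),\quad Y=\chi^{y_k}.
\end{equation}
The coefficients of $P_a$ are the quantum binomial coefficients, so on cluster
variables this gives the formulas of \cite[Section~2.4]{KQW}. In the classical
case it reads $\rho_k(\chi^u)=\chi^u(1+Y)^{-a}$, and $\mu_k^*$ preserves the
Poisson brackets.

For a mutation sequence $\nseq$, composition gives
$\nseq^*\colon\cF(\nseq t)\to\cF(t)$. By a \emph{monomial part} of $\nseq$ we
mean the composite $\psi$ of the maps \eqref{eq:psi} along $\nseq$, for any
choice of signs, the same on $N$ and on $M$. Every monomial part preserves the
pairing and $\lambda$, and commutes with $p^*$.

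\subsection{Cluster algebras}

On either side, define
\[
\cU(t)=\bigcap_{\nseq}\nseq^*\LP(\nseq t).
\]
Thus $z\in\cU(t)$ means that, for every $\nseq$, we have $z=\nseq^*z^\nseq$ for
some $z^\nseq\in\LP(\nseq t)$. Since mutation is involutive,
$\nseq^*\cU(\nseq t)=\cU(t)$.

In the classical case we may replace $M$ by $\tM=\Z^{I_\uf}\oplus\Q^{I_\fr}$
throughout. The resulting algebra $\UQ$ is $\cU^A$ with all roots of the frozen
variables adjoined. Indeed, the frozen monomials with exponents in $[0,1)$ form
a basis of $\Z[\tM]$ over $\Z[M]$, and mutations fix them.

\section{Twist endomorphisms for upper cluster algebras}\label{sec:twist}

\subsection{Similar seeds and variation maps}

Seeds $t$ and $t'=\seq t$ are \emph{similar} if $b_{kl}=b'_{\sigma k,\sigma l}$
and $d_k=d_{\sigma k}$ for some permutation $\sigma$ of $I_\uf$. We rename the
vertex $\sigma k$ of $t'$ as $k$, and include this renaming in $\seq^*$ and in
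the monomial parts of $\seq$. From now on $t$ and $t'$ are similar, so
$B_\uf=B'_\uf$.

\begin{Definition}\label{def:var}
A linear map $g\colon L(t)\to L(t')$ is a \emph{variation map} if
\[
gy_k=y'_k\quad\text{and}\quad\alpha'_kg=\alpha_k\qquad\text{for all }k\in I_\uf .
\]
It is \emph{Poisson} if it preserves $\Omega$.
\end{Definition}

On the $A$-side, the second condition says that $gf_i-f'_i$ has only frozen
coordinates, so this is \cite[Definition~3.6]{KQW}. On the $X$-side, the
conditions say that $ge_k=e'_k$ and $\omega'(gn,ge_k)=\omega(n,e_k)$, so this is
\cite[Definition~4.2]{KQW}. We also allow the source and target to lie on
different sides. Then $p^*\colon N(t)\to M(t)$ is a variation map.

\subsection{Change of seeds}

Fix $k$ and put $Y=\chi^{y_k}$. Grade $\kk[L]$ by giving $\chi^u$ the degree
$\alpha_k(u)$, and write $z_a$ for the component of $z$ of degree $a$. By
\eqref{eq:data}, $Y$ has degree $0$.

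\begin{Lemma}\label{lem:key}
For $z,w\in\LP(t)$, we have $z=\rho_k(w)$ if and only if
\begin{equation}\label{eq:key}
z_a\cdot P_a(Y)=w_a\cdot P_{-a}(Y)\qquad\text{for all }a\in\Z .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:rho}, $\rho_k(w)=\sum_aw_a*P_{-a}(v_k^aY)*P_a(v_k^aY)^{-1}$.
Multiply on the right by a common denominator, which is a nonzero element of
degree $0$, and compare components. We find that $z=\rho_k(w)$ if and only if
$z_a*P_a(v_k^aY)=w_a*P_{-a}(v_k^aY)$ for all $a$. This is \eqref{eq:key},
because \eqref{eq:data} gives $x*(v_k^aY)=x\cdot Y$ for every $x$ of degree $a$.
\end{proof}

For a mutation sequence $\nseq$, let $\psi$ and $\psi'$ be its monomial parts at
$t$ and $t'$ with all signs $+$. For a variation map $g$, put
$g^\nseq=(\psi')^{-1}g\psi\colon L(\nseq t)\to L(\nseq t')$.

\begin{Proposition}\label{prop:functor}
Each $g^\nseq$ is a variation map, and $gz=\nseq^*(g^\nseq z^\nseq)$ for all
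$z\in\cU(t)$. In particular, $g\,\cU(t)\subset\cU(t')$.
\end{Proposition}

\begin{proof}
Consider one mutation $\mu_k$. Identify $L(\mu_kt)$ with $L(t)$ by $\psi_{k,+}$,
and likewise for $t'$. Then $g^{\mu_k}=g$, $\mu_k^*=\rho_k$ and, for $l\ne k$,
\[
\bar y_k=-y_k,\quad \bar y_l=y_l+[b_{kl}]_+y_k,\qquad
\bar\alpha_k=-\alpha_k,\quad \bar\alpha_l=\alpha_l+[-b_{lk}]_+\alpha_k .
\]
For $y^X$ and $\alpha^A$ these formulas are read off from \eqref{eq:psi}. They
follow for $y^A=p^*y^X$ and $\alpha^X=\alpha^Ap^*$. Their coefficients are the
same for $t$ and $t'$. Hence $\mu_kt$ and $\mu_kt'$ are similar, and $g$ is a
variation map between them.

The map $g$ respects the grading and the commutative product, and it sends $Y$
to $Y'$. Applying it to \eqref{eq:key}, we see that $z=\rho_k(w)$ implies
$gz=\rho'_k(gw)$ for any $z,w\in\LP(t)$. The proposition follows by induction on
the length of $\nseq$.
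\end{proof}

For $g=p^*$ we have $g^\nseq=p^*$. So $p^*$ maps $\cU^X$ to $\cU^A$, and
\begin{equation}\label{eq:p}
p^*\seq^*=\seq^*p^*
\end{equation}
on $\cU^X(t')$. In the classical case, \eqref{eq:p} also holds on all
subtraction-free rational functions. Indeed, $p^*$ and $\mu_k^*$ are
homomorphisms between the semifields of such functions, and they commute on
monomials by \eqref{eq:rho}.

\subsection{Twist endomorphisms}

\begin{Definition}
Let $g\colon L(t)\to L(t')$ be a variation map on one side, assumed to be
Poisson in the quantum case. The \emph{twist endomorphism} passing through $t'$
attached to $g$ is $\tw=\seq^*g$. It is called \emph{Poisson} if $g$ is, and a
\emph{twist automorphism} if $g$ is invertible.
\end{Definition}

By Proposition~\ref{prop:functor}, $\tw$ is an algebra endomorphism of $\cU(t)$.
If $g$ is invertible, then $g^{-1}$ is a variation map, so $\tw$ is bijective. A
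Poisson variation map gives both a classical twist preserving the bracket and a
quantum twist. The proposition also shows that $(\nseq^*)^{-1}\tw\,\nseq^*$ is
the twist attached to $g^\nseq$, so these notions do not depend on the initial
seed.

\begin{Theorem}\label{thm:exist}
Let $\kk=\Z$ and assume that $\tB$ has rank $|I_\uf|$.
\begin{enumerate}
\item Twist endomorphisms of $\UQ(t)$ passing through $t'$ exist. They form an
affine space over $\Q$ of dimension $|I_\fr|^2$.
\item Suppose that $\tB$ has an integer left inverse, as it does when one of its
maximal minors is $\pm1$. Then twist endomorphisms of $\cU^A(t)$ passing through
$t'$ exist. They form a coset of a lattice of rank $|I_\fr|^2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Use rational matrices for (1) and integer matrices for (2). A matrix $g$ is a
variation map if and only if $g\tB=\tB'$ and the unfrozen rows of $g-\Id$
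vanish. Choose $R$ with $R\tB=\Id$. The unfrozen rows of $\tB'-\tB$ vanish, so
\[
g=\Id+(\tB'-\tB)R
\]
is a solution. All solutions are obtained by adding to each of its $|I_\fr|$
frozen rows a vector in the left kernel of $\tB$. This kernel has rank
$|I|-|I_\uf|=|I_\fr|$.

By the Laurent phenomenon \cite[Theorem~3.1]{FZ}, every $A_i$ belongs to
$\cU^A(t)$. Since $\tw(A_i)=\seq^*(A')^{gf_i}$, different solutions give
different endomorphisms.
\end{proof}

Now let $h\colon N(t')\to N(t)$ be a linear map. Its adjoint
$h^\vee\colon M(t)\otimes\Q\to M(t')\otimes\Q$ is defined by
$\langle n',h^\vee m\rangle=\langle hn',m\rangle$. Put $\tw^A=\seq^*h^\vee$ and
$\tw^X_{t'}=(\seq^*)^{-1}h$. Transported to the seed $t$, the latter becomes
$\tw^X=h(\seq^*)^{-1}$.

\begin{Theorem}\label{thm:dual}
Let $\kk=\Z$.
\begin{enumerate}
\item $\tw^X_{t'}$ is a twist endomorphism of $\cU^X(t')$ if and only if $\tw^A$
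is a twist endomorphism of $\UQ(t)$. It is a twist automorphism if and only if
$\tw^A$ is one and $\det h=\pm1$.
\item Suppose that $\tw^X_{t'}$ is a twist automorphism. Then
$(\tw^X)^{-1}=\seq^*h^{-1}$ is a twist automorphism of $\cU^X(t)$. It is Poisson
if and only if
\begin{equation}\label{eq:criterion}
p^*(\tw^X)^{-1}=\tw^Ap^*
\end{equation}
on all Laurent monomials $X^n$. In that case \eqref{eq:criterion} holds on
$\cU^X(t)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) By \eqref{eq:swap},
\[
(\alpha_k^A)'(h^\vee m)=d_k\langle h(y_k^X)',m\rangle,\qquad
\alpha_k^X(hn')=-d_k\langle n',h^\vee y_k^A\rangle .
\]
Compare with \eqref{eq:swap} again. Since the pairing is nondegenerate, $h^\vee$
respects the forms $\alpha_k$ if and only if $h$ respects the vectors $y_k$.
Likewise $h$ respects the forms if and only if $h^\vee$ respects the vectors. A
map respecting the forms $\alpha_k^A$ sends $\tM(t)$ into $\tM(t')$. This proves
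the first claim. The second follows because $\det h^\vee=\det h$, and $h$ is
invertible over $\Z$ exactly when $\det h=\pm1$.

(2) The inverse $h^{-1}$ is a variation map. By \eqref{eq:p}, the two sides of
\eqref{eq:criterion} are $\seq^*p^*h^{-1}$ and $\seq^*h^\vee p^*$, both on
monomials and on $\cU^X(t)$. They agree on all monomials if and only if
$p^*=h^\vee p^*h$, and then they agree on $\cU^X(t)$. This equality says that
$h$ preserves $\omega$, because
$\langle n_2,h^\vee p^*hn_1\rangle=\omega(hn_1,hn_2)$.
\end{proof}

\section{Twist automorphisms in special cases}\label{sec:special}

This section covers the classical and quantum cases together. Both constructions
use the following observation.

\begin{Lemma}\label{lem:symmetry}
Let $\psi$ be a monomial part of $\seq$. Let $\gamma$ be a pair of automorphisms
of $N(t)$ and $M(t)$ that preserves the pairing, commutes with $p^*$, and
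preserves $\lambda$ if $\lambda$ is given. Suppose that $\gamma e_k=\psi e'_k$
for all $k$. Then $g=\psi^{-1}\gamma$ defines twist automorphisms $\tw^X$ of
$\cU^X(t)$ and $\tw^A$ of $\cU^A(t)$ with $p^*\tw^X=\tw^Ap^*$. The first is
Poisson, and so is the second if $\lambda$ is given.
\end{Lemma}

\begin{proof}
The pair $g$ respects the vectors $e_k$, the pairing, $p^*$ and $\lambda$. On
both sides $y_k$, $\alpha_k$ and $\Omega$ are expressed through these, by their
definitions and \eqref{eq:swap}. So $g$ respects them too. Finally,
$p^*\seq^*g=\seq^*gp^*$ by \eqref{eq:p}.
\end{proof}

\subsection{Twist automorphism of Donaldson--Thomas type}

The seed $t$ is \emph{injective-reachable}, with $t'=t[1]$, if for every $k$
\begin{equation}\label{eq:DT}
\seq^*X'_k=X_k^{-1}*Q_k*R_k^{-1},
\end{equation}
where $Q_k$ and $R_k$ are polynomials in the unfrozen $X$-variables with
constant term $1$. This is \cite[Definition~2.19]{KQW}, with the meaning of the
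degree of $X'_k$ written out.

Order $N(t)=\Z^I$ lexicographically, so that all $e_i>0$. For a nonzero
$z\in\LP^X(t)$, let $\deg z$ be the smallest exponent occurring in $z$. Then
$\deg(z*w)=\deg z+\deg w$, so $\deg(z*w^{-1})=\deg z-\deg w$ defines a
homomorphism $\cF^X(t)^\times\to N(t)$. Writing $1+z*w^{-1}=(w+z)*w^{-1}$, we
see that
\begin{equation}\label{eq:val}
\deg(1+Z)=\min(0,\deg Z)\qquad\text{whenever }\deg Z\ne0 .
\end{equation}

\begin{Lemma}\label{lem:signs}
Every mutation sequence $\nseq$ has a monomial part $\psi$ such that
$\deg\nseq^*X^n=\psi n$ for all $n\in N(\nseq t)$.
\end{Lemma}

\begin{proof}
This is clear for the empty sequence. Suppose that $\psi$ works for $\nseq$, and
mutate $\nseq t$ at $k$. Since $\psi$ is injective,
$\deg\nseq^*X_k=\psi e_k\ne0$. Take $n\in N(\mu_k\nseq t)$, and put
$u=\psi_{k,+}n$ and $a=\alpha_k(u)$. By \eqref{eq:rho} and \eqref{eq:val},
\[
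\deg\nseq^*\mu_k^*X^n=\psi u-a\min(0,\psi e_k).
\]
If $\psi e_k>0$, this equals $\psi\psi_{k,+}n$. If $\psi e_k<0$, it equals
$\psi(u-ae_k)$. The latter is $\psi\psi_{k,-}n$, by \eqref{eq:psi} and the
identity $[b]_+-b=[-b]_+$.
\end{proof}

\begin{Theorem}\label{thm:DT}
If $t'=t[1]$, there are twist automorphisms $\tw^A$ of $\cU^A(t)$ and $\tw^X$ of
$\cU^X(t)$ passing through $t'$ with $p^*\tw^X=\tw^Ap^*$. The twist $\tw^X$ is
Poisson, and $\tw^A$ is Poisson for every compatible $\lambda$.
\end{Theorem}

\begin{proof}
Take the monomial part $\psi$ of $\seq$ given by Lemma~\ref{lem:signs}. In
\eqref{eq:DT} we have $\deg Q_k=\deg R_k=0$, so $\psi e'_k=-e_k$. Apply
Lemma~\ref{lem:symmetry} with $\gamma=-\Id$.
\end{proof}

\subsection{Twist automorphism for principal coefficients}

The seed $t$ has \emph{principal coefficients} if $I_\fr$ is a copy of $I_\uf$
and
\[
B=\begin{pmatrix}B_\uf&-\Id\\ \Id&0\end{pmatrix},\qquad
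D=\begin{pmatrix}D_\uf&0\\0&D_\uf\end{pmatrix}.
\]
Then $p^*$ is bijective. As in \cite{KQW}, we take the form $\lambda$ with
matrix $B^{-\mathrm T}D$. Equivalently,
$\lambda(p^*n_1,p^*n_2)=-\omega(n_1,n_2)$.

\begin{Theorem}\label{thm:prin}
Let $t$ have principal coefficients, and let $t'=\seq t$ be any similar seed.
There are Poisson twist automorphisms $\tw^A$ of $\cU^A(t)$ and $\tw^X$ of
$\cU^X(t)$ passing through $t'$ with $p^*\tw^X=\tw^Ap^*$.
\end{Theorem}

\begin{proof}
Take any monomial part $\psi$ of $\seq$. By \eqref{eq:psi}, its matrices on $N$
and $M$ have the forms
$\left(\begin{smallmatrix}C&*\\0&\Id\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}G&0\\ *&\Id\end{smallmatrix}\right)$, with $C$ and $G$
invertible over $\Z$. It preserves the pairing and commutes with $p^*$. Since
$B'_\uf=B_\uf$, the unfrozen blocks of these two relations are
\[
C^{\mathrm T}D_\uf G=D_\uf,\qquad GB_\uf=B_\uf C .
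\]
Let $\gamma$ be $\left(\begin{smallmatrix}C&0\\0&G\end{smallmatrix}\right)$ on
$N(t)$ and $\left(\begin{smallmatrix}G&0\\0&C\end{smallmatrix}\right)$ on
$M(t)$. It preserves the pairing by the first equation and its transpose. It
commutes with $p^*$ by the second. Hence it preserves $\omega$, and therefore
$\lambda$. Since $\gamma e_k=\psi e'_k$, Lemma~\ref{lem:symmetry} applies.
\end{proof}

\section{Permutations on bases}\label{sec:bases}

Work on either side, in the classical or quantum case. For every seed $s$
obtained from $t$ and every $u\in L(s)$, let $F_{u,s}$ be a polynomial over
$\kk$ in commuting variables indexed by $I_\uf$. Using the commutative product,
put
\[
S_u(s)=\chi^u\cdot F_{u,s}\bigl((\chi^{y_k})_k\bigr),\qquad
\cS(s)=\{S_u(s)\mid u\in L(s)\}.
\]
In our notation, \cite[Assumptions~6.1 and~6.3]{KQW} take the same form.

\begin{Assumption}\label{ass:bases}
We have $\nseq^*\cS(\nseq t)=\cS(t)$ for all $\nseq$. Moreover,
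$F_{u,s}=F_{u',s'}$ whenever $s$ and $s'$ are similar and
$\alpha_k(u)=\alpha'_k(u')$ for all $k$.
\end{Assumption}

\begin{Theorem}\label{thm:bases}
Under Assumption~\ref{ass:bases}, every twist endomorphism of $\cU(t)$ maps
$\cS(t)$ into itself, and every twist automorphism permutes $\cS(t)$.
\end{Theorem}

\begin{proof}
We argue as in \cite{KQW}. A variation map satisfies $gS_u(t)=S_{gu}(t')$. So it
maps $\cS(t)$ into $\cS(t')$, and onto $\cS(t')$ if it is invertible. Now apply
$\seq^*$.
\end{proof}

\section{Examples}\label{sec:examples}

The examples correspond to the three points of Remark~\ref{rem:statements}. In
each of them $\kk=\Z$, all $d_i=1$, and $t'=t$.

\begin{Example}
Let $I_\uf=\{1\}$, $I_\fr=\{2,3\}$ and $\tB=(0,1,0)^{\mathrm T}$. The twists are
\[
A_1\mapsto A_1A_2^aA_3^b,\qquad A_2\mapsto A_2,\qquad A_3\mapsto A_2^cA_3^d .
\]
There are $4=|I_\fr|^2$ parameters, whereas $|I_\uf|\cdot|I_\fr|=2$. If
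\cite[Theorem~3.19]{KQW} is read as asserting only a bijection of sets, it
follows from Theorem~\ref{thm:exist} whenever $I_\uf\ne\varnothing$: the sets
are both countably infinite or both singletons.
\end{Example}

\begin{Example}
Let $j$ be a frozen vertex whose row and column in $B$ vanish. Let $h$ double
$e_j$ and fix the other basis vectors. Then $\tw^A\colon A_j\mapsto A_j^2$ is an
automorphism of $\UQ$, but $X_j\in\cU^X$ is not in the image of $\tw^X$.
\end{Example}

\begin{Example}
Let $I_\uf$ consist of three cyclically ordered triples $T_1,T_2,T_3$, with
$b_{k,k+1}=3$ within each triple and zero entries between different triples. The
forms $s_r=\sum_{k\in T_r}\alpha_k^X$ vanish on all unfrozen $e_l$. Let
$I_\fr=\{j_1,j_2,j_3\}$. Let $b_{j_1j_3}=1$ be the only nonzero entry in column
$j_3$, and choose the $b_{kj_1}$ and $b_{kj_2}$ so that
\[
s_1(n)=n_{j_1},\qquad s_2(n)=n_{j_2},\qquad s_3(n)=-n_{j_1}-n_{j_2}.
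\]

We claim that $\cU^X\subset\Z[N_0]$, where $N_0=\{n\mid n_{j_1}=n_{j_2}=0\}$.
Mutations respect the grading by $(n_{j_1},n_{j_2})$, so consider a nonzero
homogeneous $z\in\cU^X$. Let $-c_k$ be the minimum of $\alpha_k$ on its support.
Fix $r$, and choose $k\in T_r$ with $c_k$ maximal. By \eqref{eq:key}, the
component $z_{-c_k}$ is divisible by $(1+X_k)^{[c_k]_+}$. So its support contains
points $n$ and $n+qe_k$ with $q\ge[c_k]_+$. Then
$\alpha_{k+1}(n)\ge3q-c_{k+1}\ge2c_k$, which gives $s_r(n)\ge0$. The forms $s_r$
are constant on the support of $z$ and have sum zero. They therefore vanish
there, which proves the claim.

Let $h$ add $\kappa=\sum_{k\in T_1}e_k$ to $e_{j_2}$ and fix the other basis
vectors. This is an invertible variation map. Since $\omega(n,\kappa)=n_{j_1}$,
it is not Poisson, and yet \eqref{eq:criterion} holds on $\Z[N_0]$, hence on
$\cU^X$.

Alternatively, let $h$ negate $e_{j_3}$ and fix the other basis vectors. This
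variation map preserves $\omega$ on $N_0$, so its twist preserves the bracket of
$\cU^X$. But the two sides of \eqref{eq:criterion} send $X_{j_3}\in\cU^X$ to
$A_{j_1}^{-1}$ and $A_{j_1}$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{BFZ96} Berenstein A., Fomin S., Zelevinsky A., Parametrizations of
canonical bases and totally positive matrices, \emph{Adv. Math.} \textbf{122}
(1996), 49--149.

\bibitem{BFZ05} Berenstein A., Fomin S., Zelevinsky A., Cluster algebras III:
Upper bounds and double Bruhat cells, \emph{Duke Math. J.} \textbf{126} (2005),
1--52.

\bibitem{BZ97} Berenstein A., Zelevinsky A., Total positivity in Schubert
varieties, \emph{Comment. Math. Helv.} \textbf{72} (1997), 128--166.

\bibitem{BZ05} Berenstein A., Zelevinsky A., Quantum cluster algebras,
\emph{Adv. Math.} \textbf{195} (2005), 405--455.

\bibitem{CLSW} Casals R., Le I., Sherman-Bennett M., Weng D., Demazure weaves
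for reduced plabic graphs (with a proof that Muller--Speyer twist is
Donaldson--Thomas), arXiv:2308.06184.

\bibitem{CHL} Chang W., Huang M., Li J.-R., Quasi-homomorphisms of quantum
cluster algebras, arXiv:2303.13030.

\bibitem{CS} Chang W., Schiffler R., Cluster automorphisms and
quasi-automorphisms, arXiv:1808.02108.

\bibitem{DWZ} Derksen H., Weyman J., Zelevinsky A., Quivers with potentials and
their representations II: Applications to cluster algebras, \emph{J. Amer. Math.
Soc.} \textbf{23} (2010), 749--790.

\bibitem{FL} Fei J., Liu T., Common crystal lattices and upper global bases for
quantum cluster algebras, arXiv:2611.38705.

\bibitem{FG} Fock V.V., Goncharov A.B., Cluster ensembles, quantization and the
dilogarithm, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{42} (2009), 865--930.

\bibitem{FZ} Fomin S., Zelevinsky A., Cluster algebras I: Foundations,
\emph{J. Amer. Math. Soc.} \textbf{15} (2002), 497--529.

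\bibitem{Fr} Fraser C., Quasi-homomorphisms of cluster algebras, \emph{Adv. in
Appl. Math.} \textbf{81} (2016), 40--77, arXiv:1509.05385.

\bibitem{GSW} Gao H., Shen L., Weng D., Augmentations, fillings, and clusters,
arXiv:2008.10793.

\bibitem{GS} Goncharov A., Shen L., Donaldson--Thomas transformations of moduli
spaces of G-local systems, arXiv:1602.06479.

\bibitem{GHK} Gross M., Hacking P., Keel S., Birational geometry of cluster
algebras, \emph{Algebr. Geom.} \textbf{2} (2015), 137--175, arXiv:1309.2573.

\bibitem{GHKK} Gross M., Hacking P., Keel S., Kontsevich M., Canonical bases for
cluster algebras, \emph{J. Amer. Math. Soc.} \textbf{31} (2018), 497--608.

\bibitem{IK} Ishibashi T., Kano S., Algebraic entropy of sign-stable mutation
loops, arXiv:1911.07587.

\bibitem{JO} Jung W.-S., Oh S.-j., Folding of cluster algebras,
arXiv:2611.17677.

\bibitem{KO} Kimura Y., Oya H., Twist automorphisms on quantum unipotent cells
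and dual canonical bases, \emph{Int. Math. Res. Not.} (2021), 6772--6847.

\bibitem{KQW} Kimura Y., Qin F., Wei Q., Twist automorphisms and Poisson
structures, \emph{SIGMA} \textbf{19} (2023), 105, arXiv:2201.10284.

\bibitem{KS} Kontsevich M., Soibelman Y., Stability structures, motivic
Donaldson--Thomas invariants and cluster transformations, arXiv:0811.2435.

\bibitem{LS} Lam T., Speyer D.E., Cohomology of cluster varieties. I. Locally
acyclic case, arXiv:1604.06843.

\bibitem{LLS} Lee K., Li L., Schiffler R., Newton polytopes of rank 3 cluster
variables, arXiv:1910.14372.

\bibitem{Q17} Qin F., Triangular bases in quantum cluster algebras and monoidal
categorification conjectures, \emph{Duke Math. J.} \textbf{166} (2017),
2337--2442.

\bibitem{Q20} Qin F., Dual canonical bases and quantum cluster algebras,
arXiv:2003.13674.

\bibitem{Tran} Tran T., F-polynomials in quantum cluster algebras,
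arXiv:0904.3291.

\bibitem{W} Williams H., Q-systems, factorization dynamics, and the twist
automorphism, arXiv:1310.6624.

\end{thebibliography}

\end{document}
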